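\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2.8cm,bottom=2.5cm]{geometry}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\RP}{R\!P}

\title{Improving on Random Priority in Balanced Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether a strategy-proof rule can stochastically dominate Random Priority when there are exactly as many copies of objects as agents. For objects in unit supply, the question has been open from six agents onwards. We settle the case of six: with up to six agents, no strategy-proof rule dominates any rule that is strategy-proof and ex post efficient. The proof uses no computation and no invariance axiom. For any number of agents, we also give a complete answer when at least two objects have multiple copies. Random Priority is then dominated, unless there are only two objects, or three of which one is in unit supply. The case of seven or more agents with unit supply remains open.
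\end{abstract}

\maketitle

\section{Introduction}

When school seats or dormitory rooms are handed out without prices, a common procedure is to draw a random order of the applicants and let them choose in turn. The resulting Random Priority rule ($\RP$), or random serial dictatorship, is strategy-proof and anonymous, and it only ever selects efficient assignments. Yet, before the order is drawn, agents may be able to exchange probability shares to everybody's advantage \citep{bm}.

Can some of these gains be realized without giving anyone a reason to misreport? The question goes back to \cite{zhou}. In its ordinal form, it asks for a strategy-proof rule that \emph{dominates} $\RP$: at every preference profile it gives every agent a lottery that is at least as good in the sense of stochastic dominance, and at some profile it gives someone a better one. We study this question in balanced markets, where every agent receives an object and no copy is left over.

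Our first result concerns objects in unit supply. With at most six agents, $\RP$ is not dominated by any strategy-proof rule, and neither is any other strategy-proof and ex post efficient rule (Theorem~\ref{th.unit}). Six agents was the smallest open case. We do not resolve the problem for larger markets with unit supply.

Our second result shows that balance by itself does not protect $\RP$. Among balanced markets in which at least two objects have multiple copies, we identify exactly those in which $\RP$ is dominated (Theorem~\ref{th.copies}). They include every such market with four or more objects. Thus six students cannot be served better than by $\RP$ if there are six schools with one seat each, but they can if there are three schools with two seats each.

All previously known improvements on $\RP$ involve outside options or an imbalance between agents and objects. \cite{erdil} constructs one for agents who may prefer to stay unassigned. For $n$ agents and $m$ acceptable objects in unit supply, \cite{bzh} do so when $n\geq m+2\geq 4$ and when $4\leq n\leq m-1$, and \cite{cp} do so whenever $n>m\geq3$.

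For $n=m$, the known results are negative. If $n\leq 4$, then strategy-proofness, ex post efficiency and equal treatment of equals determine the assignment probabilities of $\RP$ \citep{bm,bzh}, so no rule with these properties dominates it. \cite{be} show that this uniqueness fails from five agents onwards. They also prove, for every $n$, that $\RP$ is not dominated by a strategy-proof rule satisfying bounded invariance, an axiom under which the allocation of an object cannot depend on how an agent ranks the objects below it. Without that axiom, \cite{cp} give a computer-assisted proof that no rule with the three properties above dominates $\RP$ for $n=5$. They further show that, for any $n$, an improvement cannot be confined to a fixed pair of agents, and they leave $n\geq 6$ open. Theorem~\ref{th.unit} covers $n=6$ and gives a proof by hand for $n=5$. It asks nothing of the dominating rule beyond strategy-proofness.

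Our proofs draw on several earlier ideas. Moving objects to the bottom of agents' rankings while preserving a discrepancy between two rules is a technique of \cite{be} and \cite{basteck}. Induction on the amount of disagreement among agents is used by \cite{bzh} for $n=4$. The dominating rule in Theorem~\ref{th.copies} combines their use of small perturbations and auxiliary agents with an exchange, as in \cite{cp}, between two agents who rank a pair of objects differently.

Section~\ref{sec.model} sets out the model, Section~\ref{sec.results} states and explains the two theorems, and Section~\ref{sec.conclusion} describes what is left open. The proofs are in the appendix.

\section{Model}\label{sec.model}

\subsection{Agents, objects, preferences}

There is a set $N$ of $n$ agents and a finite set $O$ of objects. Object $x$ has $q_x\geq1$ copies. Throughout, the market is \emph{balanced}, that is, $\sum_{x\in O}q_x=n$. It has \emph{unit supply} if $q_x=1$ for all $x$.

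Agent $i$ ranks the objects by a linear order $R_i$, with strict part $P_i$. A profile $R=(R_i)_{i\in N}$ lists one ranking for each agent, and all profiles are admissible. A set $U\subseteq O$ is a \emph{top set} of $R_i$ if $xP_iy$ for all $x\in U$ and $y\notin U$.

\subsection{Random assignments}

An assignment gives one object to each agent, and gives each object $x$ to exactly $q_x$ agents. It is \emph{efficient} at $R$ if no other assignment is weakly preferred by all agents. A rule $f$ selects a lottery $f(R)$ over assignments at every profile $R$. We write $f^i(R;U)$ for the probability that agent $i$ receives an object in $U$.

A rule is \emph{ex post efficient} if it puts positive probability only on efficient assignments. It is \emph{anonymous} if renaming the agents in the profile renames them accordingly in the lottery; this implies equal treatment of equals. It is \emph{strategy-proof} if
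\[f^i(R;U)\geq f^i(R_i',R_{-i};U)\]
for all $R$, $i$, $R_i'$ and all top sets $U$ of $R_i$. A rule $f$ \emph{dominates} a rule $g$ if
\[f^i(R;U)\geq g^i(R;U)\]
for all $R$, $i$ and all top sets $U$ of $R_i$, and at least one of these inequalities is strict.

Given a priority order of the agents, let each in turn take a copy of her best object among those still available. The outcome is efficient. Under unit supply, every efficient assignment is the outcome of some priority order \citep[Lemma~1]{as}. The rule $\RP$ draws the priority order uniformly at random.

\section{Results}\label{sec.results}

\subsection{Unit supply}

\begin{theorem}\label{th.unit}
Consider a balanced market with unit supply and $n\leq 6$. If a rule $g$ is strategy-proof and ex post efficient, then no strategy-proof rule dominates $g$. In particular, no strategy-proof rule dominates $\RP$.
\end{theorem}

Hence, in these markets, all strategy-proof and ex post efficient rules lie on the efficient frontier of strategy-proof rules. This includes the alternatives to $\RP$ found by \cite{be}.

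We outline the proof. Suppose that $f$ dominates $g$, and say that an agent \emph{gains} at a top set if $f$ gives it a higher probability than $g$ does. By strategy-proofness, her gain survives any reordering of the objects inside that set, or of those outside it. Her reordering may, however, create or destroy the gains of everybody else. The difficulty is that an agent who does not gain cannot be moved at all without the risk of losing every gain in the profile.

We therefore look at a profile at which somebody gains and the number of distinct first choices is as large as possible. At such a profile, an agent who shares her first choice cannot gain at a set that contains an object nobody ranks first, since she could move that object to the top. Some gain must involve such objects, and so the agents who do \emph{not} share their first choice must disagree about them. With at most six agents, there are two or three of these agents.

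It remains to remove their disagreement. An agent who gains can promote a disputed object to first place, which takes it out of the dispute. In doing so she gives up her old first choice, which may become disputed in its turn. To prevent this, we first make the others rank her old first choice highly. With two agents, one exchange of first choices then reduces the disagreement. With three, two exchanges remove it.

\subsection{Multiple copies}

\begin{theorem}\label{th.copies}
Consider a balanced market in which at least two objects have two or more copies. The following statements are equivalent.
\begin{enumerate}
\item $\RP$ is dominated by a strategy-proof rule.
\item $\RP$ is dominated by a strategy-proof, ex post efficient and anonymous rule.
\item There are two objects $x,y$ with $q_x\geq2$, $q_y\geq 2$ and $q_x+q_y\leq n-2$.
\end{enumerate}
\end{theorem}

Condition (3) fails only if there are two objects in total, or three of which one is in unit supply.

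To see the improvement, take six agents and two copies each of $x$, $y$ and $z$. Agents $3$ and $4$ rank the objects in the order $z,x,y$, and agents $5$ and $6$ in the order $z,y,x$. Suppose that agent $1$ prefers $x$ to $y$, that agent $2$ prefers $y$ to $x$, and that these two choose last. If $5$ and $6$ take the copies of $z$, then $1$ and $2$ are both left with $y$. If $3$ and $4$ take them, then both are left with $x$. We can instead give $z$ to one agent from each pair, so that $1$ receives $x$ and $2$ receives $y$, without changing the lotteries of the other four agents.

For incentives, it matters that this exchange is feasible however $1$ and $2$ rank $z$. Under unit supply, the corresponding exchange breaks down when $y$ is the last choice of $1$ and the first choice of $2$. Agent $1$ then never receives $y$ and has nothing to offer.

\section{Concluding remarks}\label{sec.conclusion}

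Together with the results of \cite{bzh} and \cite{cp}, Theorem~\ref{th.unit} reduces the dominance question under unit supply to balanced markets with $n\geq7$. Lemmas~\ref{lem.gains} and~\ref{lem.extremal} below hold for every $n$, but our case analysis does not. With seven agents, four of them may have distinct, unshared first choices at the profiles we consider, and we have no argument that removes their disagreement.

Balanced markets in which exactly one object has multiple copies are also not classified here. The proof of Theorem~\ref{th.copies} does show that $\RP$ is undominated in these markets if there are at most three objects.

\appendix
\section{}

\subsection{Gains}\label{app.gains}

Fix a balanced market and strategy-proof rules $f$ and $g$ such that $f$ dominates $g$. Assume that each $g(R)$ is a lottery over outcomes of priority orders. This holds for $\RP$ and, under unit supply, for every ex post efficient rule.

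If $U$ is a top set of both $R_i$ and $R_i'$, then strategy-proofness, applied in both directions, shows that the two reports give $U$ the same probability (see \citealp{gibbard}, and \citealp[Lemma~2]{cp}). We may therefore define
\[\gamma_i(U,R_{-i})=f^i(R;U)-g^i(R;U)\geq0,\]
using any $R_i$ of which $U$ is a top set. This number is zero for $U=\emptyset$ and for $U=O$.

At a profile $R$, agent $i$ \emph{gains at} $U$ if $U$ is a top set of $R_i$ and $\gamma_i(U,R_{-i})>0$. With this gain she \emph{acquires} her worst object in $U$ and \emph{releases} her best object outside $U$. An agent with several gains may both acquire and release the same object. A profile is \emph{improved} if some agent gains. Since $f$ dominates $g$, an improved profile exists.

\begin{lemma}\label{lem.gains}
The following hold at every profile.
\begin{enumerate}[label=\textup{(\alph*)}]
\item An agent who gains at $U$ still gains at $U$ after she reorders $U$ and $O\setminus U$ in any way.
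\item An object is released by some agent if and only if it is acquired by some agent.
\item If an agent gains at $U$, then some $x\notin U$ is the first choice of fewer than $q_x$ agents.
\item If agent $i$ releases $x$ but does not acquire it, then there is a priority order in which, at her turn, $x$ is available and all objects she prefers to $x$ are exhausted.
\item If the profile is improved and $\succ$ is a linear order on a set containing all released objects, then some gain acquires an object $x$ and releases an object $y\succ x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from the definition of $\gamma_i$.

Let $U_i$ be the set of objects that $i$ prefers to $x$. Then
\begin{equation}\label{eq.marginal}
f^i(R;\{x\})-g^i(R;\{x\})=\gamma_i(U_i\cup\{x\},R_{-i})-\gamma_i(U_i,R_{-i}).
\end{equation}
The left-hand sides sum to zero over $i$, since both rules assign all copies of $x$. As all $\gamma_i$ are nonnegative, (b) follows. In the situation of (d), the right-hand side of \eqref{eq.marginal} is negative. So $g^i(R;\{x\})>0$, which gives the required order.

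For (c), suppose that $i$ gains at $U$ and that every $x\notin U$ is the first choice of at least $q_x$ agents. None of these agents is $i$. Suppose that, in some priority order, all objects in $U$ are exhausted at $i$'s turn. If $r>0$ copies of $x$ remain, then every earlier agent with first choice $x$ took it, so at least $r$ agents with first choice $x$ have yet to choose. Counting $i$ as well, more agents remain than copies, which is impossible. Hence $g^i(R;U)=1$, and $i$ cannot gain at $U$.

For (e), take a gain that releases the $\succ$-best released object $y$. It acquires some $x\neq y$. By (b), $x$ is released too, so $y\succ x$.
\end{proof}

All changes of rankings below are of the kind allowed by Lemma~\ref{lem.gains}(a), so they lead from improved profiles to improved profiles.

\subsection{Proof of Theorem \ref{th.unit}}

Assume unit supply and, towards a contradiction, let $f$ and $g$ be as in Appendix~\ref{app.gains}.

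An object is \emph{claimed} if it is somebody's first choice. An agent is \emph{solitary} if nobody else has her first choice, and \emph{crowded} otherwise. We write $t_i$ for the first choice of a solitary agent $i$. An improved profile is \emph{extremal} if no improved profile has more claimed objects. By Lemma~\ref{lem.gains}(c), no agent gains at a set that contains all unclaimed objects.

We repeatedly use the following procedure, which we call \emph{settling}. Start from an extremal profile and declare some pairs $(i,t)$ to be \emph{protected}, where $t$ is a claimed object that $i$ ranks above all unclaimed objects. Whenever an agent $i$ has a gain at a set $U$ that releases a claimed object not protected for her, she moves all claimed objects outside $U$ that are not protected for her to the bottom of her ranking.

Each step preserves all first choices, and hence extremality. It also preserves each agent's relative ranking of the unclaimed objects and the objects protected for her. By Lemma~\ref{lem.gains}(c), each step reduces the number of triples $(i,t,y)$ such that $t$ is claimed, $y$ is unclaimed and $tP_iy$. So the procedure ends. When it does, every released object is either unclaimed or protected for the agent who releases it.

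\begin{lemma}\label{lem.extremal}
The following hold at every extremal profile.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A crowded agent gains only at sets of claimed objects.
\item If no claimed object is released, then for every linear order $\succ$ on the unclaimed objects, some solitary agent has a gain that acquires an unclaimed object $x$ and releases an unclaimed object $y\succ x$.
\item There are two solitary agents who rank the unclaimed objects differently.
\end{enumerate}
\end{lemma}

\begin{proof}
A crowded agent who gained at a set containing an unclaimed object could move that object to the top. Her old first choice would remain claimed, contradicting extremality. This proves (a).

In (b), all acquired objects are unclaimed by Lemma~\ref{lem.gains}(b). So only solitary agents gain, by (a), and Lemma~\ref{lem.gains}(e) applies.

For (c), settle with nothing protected. If all solitary agents shared a ranking $\succ$ of the unclaimed objects, (b) would fail for $\succ$.
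\end{proof}

An extremal profile thus has at least two solitary agents and at least two unclaimed objects. Since there are as many agents as objects, the number of crowded agents equals the number of unclaimed objects plus the number of shared first choices. It is therefore at least three. This rules out $n\leq4$ and leaves the following possibilities.
\begin{center}
\begin{tabular}{clcc}
$n$ & crowded agents & solitary agents & unclaimed objects\\ \hline
5 & three with the same first choice & 2 & 2\\
6 & four with the same first choice & 2 & 3\\
6 & two pairs & 2 & 2\\
6 & three with the same first choice & 3 & 2
\end{tabular}
\end{center}

\medskip
\noindent\emph{Step A: No extremal profile has exactly two solitary agents.}

Suppose otherwise. Among such profiles, call \emph{closest} those at which the two solitary agents disagree on the fewest pairs of unclaimed objects. Settling a closest profile gives a closest profile.

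\begin{claim}\label{cl.two}
At a closest profile, every set at which a solitary agent gains contains an unclaimed object, and does not contain the first choice of the other solitary agent.
\end{claim}

\begin{proof}
Call the solitary agents $1$ and $2$. If one of them gained at a set of claimed objects, she could adopt the other's ranking of the unclaimed objects, contradicting Lemma~\ref{lem.extremal}(c).

Now suppose that $2$ gains at a set containing $t_1$. Let her move $t_1$ to second place, and settle with $(2,t_1)$ protected. She does not release $t_1$, since that would be a gain at $\{t_2\}$. So no claimed object is released. Apply Lemma~\ref{lem.extremal}(b) to $2$'s ranking. It gives a gain, necessarily of agent $1$, that acquires an unclaimed object $x$ and releases an unclaimed object $y$ with $yP_2x$.

Let $1$ move $x$ to first place and $t_1$ to second place. The new profile is extremal and has the same solitary agents. Object $x$ is now claimed, so the disagreement on $\{x,y\}$ no longer counts. Object $t_1$ is now unclaimed, and both agents rank it above all other unclaimed objects. The number of disagreements has fallen, a contradiction.
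\end{proof}

Take a closest profile with solitary agents $1$ and $2$, and settle with nothing protected. By Lemma~\ref{lem.extremal}(b), applied to each of their rankings, both agents gain. Agent $1$ gains at a set containing her best unclaimed object $x$. Let her move $x$ to second place, and settle again. Then $x$ is still her second choice, and $2$ gains at some set. By Claim~\ref{cl.two}, this set does not contain $t_1$. Let $2$ place $t_1$ directly below it.

Agent $2$ now releases $t_1$, so some agent $e$ acquires it. By Claim~\ref{cl.two}, $e$ is neither $2$ nor $1$, who would have to gain at $\{t_1\}$. Hence $e$ is crowded. She gains at a set $V$ of claimed objects that contains both $t_1$ and her first choice, say $s$. Let $e$ rank $t_1$ first, $s$ second, and $x$ directly below $V$. The set of claimed objects is unchanged, so the new profile is extremal.

If $s$ is still shared, then $2$ is the only solitary agent, contradicting Lemma~\ref{lem.extremal}(c). So the crowded agents formed two pairs, and there are just two unclaimed objects, $x$ and $y$. Agent $2$ prefers $y$ to $x$, because she disagreed with $1$. In the new profile:
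\begin{itemize}
\item agents $1$ and $e$ share the first choice $t_1$;
\item two agents $h$ and $h'$ share a first choice $s'$;
\item the solitary agents are $2$ and an agent $e'$ with first choice $s$.
\end{itemize}
This profile is closest, as its solitary agents disagree on only one pair.

Settle it with nothing protected. The second choice of $1$ remains $x$. The second choice of $e$ remains $s$, unless she makes a settling step at the set $\{t_1\}$, after which it is $x$. By Lemma~\ref{lem.extremal}(b) and Claim~\ref{cl.two}, agent $2$ gains at a set that contains $t_2$ and $y$ but not $s$. Let her place $s$ directly below that set. She releases $s$ and, by Claim~\ref{cl.two}, does not acquire it. By Lemma~\ref{lem.gains}(d), there is a priority order in which $t_2$ and $y$ are gone at her turn while $s$ is available.

In this order $e'$ does not precede $2$, since she would take $s$. So the predecessors of $2$ are among $1,e,h,h'$. Suppose that $1$ or $e$ precedes $2$ and takes an object other than $t_1$ and $x$. As $s$ is available, both $t_1$ and $x$ must be gone at that point. Then all four agents precede $2$, and they take exactly $t_1,x,t_2,y$. If this does not happen, then $t_2$ and $y$ are taken by $h$ and $h'$, and any other predecessor takes $t_1$ or $x$. In both cases $h$ precedes $2$ and no predecessor of $2$ takes $s'$. This is impossible, because $s'$ is the first choice of $h$. Step A is complete.

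\medskip
\noindent\emph{Step B: No extremal profile has three solitary agents.}

By Step A, every extremal profile has three solitary agents, two unclaimed objects, and three crowded agents with a common first choice $s$. A crowded agent cannot gain at a set containing the first choice of a solitary agent. Otherwise she could move that object to the top, producing an extremal profile with two solitary agents. Together with Lemma~\ref{lem.extremal}(a), this shows that crowded agents can acquire only $s$.

By Lemma~\ref{lem.extremal}(c), one solitary agent, the \emph{dissenter}, ranks the two unclaimed objects differently from the other two. We denote the dissenter's better unclaimed object by $a$ and her worse one by $b$. A gain of a solitary agent is \emph{high} if its set contains no unclaimed object. Otherwise it is \emph{middle}, and its set contains her better unclaimed object but not her worse one. For distinct solitary agents, we draw an \emph{arrow} $i\to j$ if $i$ ranks $t_j$ above both unclaimed objects. To protect this arrow means to protect $(i,t_j)$.

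\begin{claim}\label{cl.dissent}
At an extremal profile, the dissenter has no high gain, and she does not receive arrows from both other solitary agents.
\end{claim}

\begin{proof}
With a high gain, the dissenter could reverse her ranking of $a$ and $b$, contradicting Lemma~\ref{lem.extremal}(c).

Suppose that $k\to d$ and $\ell\to d$, where $d$ is the dissenter. Settle with these two arrows protected. All released objects, and hence all acquired objects, then lie in $\{t_d,a,b\}$. So no crowded agent gains. Both $k$ and $\ell$ rank these objects in the order $t_d,b,a$. By Lemma~\ref{lem.gains}(e), agent $d$ must therefore gain, and her gain is middle. Let her move $a$ to first place and $t_d$ to second place. The new profile is extremal, its unclaimed objects are $t_d$ and $b$, and all three solitary agents prefer $t_d$ to $b$. This contradicts Lemma~\ref{lem.extremal}(c).
\end{proof}

\begin{claim}\label{cl.high}
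If a solitary agent has a high gain at an extremal profile, then there is no arrow between the other two solitary agents.
\end{claim}

\begin{proof}
Let $j$ have a high gain. She is not the dissenter, so the other two, $k$ and $\ell$, disagree on the unclaimed objects. Suppose that $k\to\ell$. Agent $j$ can reorder the objects outside her set so that $j\to\ell$ and so that she ranks the unclaimed objects as $k$ does. Then $\ell$ is the dissenter and receives two arrows, contradicting Claim~\ref{cl.dissent}.
\end{proof}

\begin{claim}\label{cl.middle}
Settle an extremal profile with some arrows protected. If at most one solitary agent has a high gain at the resulting profile, then the dissenter and at least one other solitary agent have middle gains there.
\end{claim}

\begin{proof}
A claimed object can be released only by an agent for whom it is protected, and hence only through a high gain. Suppose that this happens, and let $j$ be the one solitary agent with a high gain. Consider the smallest set at which $j$ gains. The object she acquires with it is claimed. By Lemma~\ref{lem.gains}(b) this object is also released, necessarily by $j$. So she gains at a smaller set, a contradiction. Thus no claimed object is released. Now apply Lemma~\ref{lem.extremal}(b) to both orders of $a$ and $b$.
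\end{proof}

Let a solitary agent $i$ have a middle gain at $U$, and let $j$ be another solitary agent. We say that $i$ \emph{tries to raise} $t_j$ if she proceeds as follows. If $t_j\in U$, she moves it to second place. Otherwise she places it directly below $U$, so that somebody acquires it. If she acquires it herself, she then moves it to second place.

The attempt \emph{succeeds} if $t_j$ ends up in second place, which gives the arrow $i\to j$. It changes no other arrow, no first choice, and no ranking of the unclaimed objects. If it fails, then one of the following holds.
\begin{itemize}
\item Agent $j$ acquires $t_j$. This is a high gain.
\item The third solitary agent acquires $t_j$. This is a high gain if she has an arrow to $j$. By Lemma~\ref{lem.gains}(c), it is impossible if she ranks $t_j$ below both unclaimed objects.
\end{itemize}

A \emph{chain} is a pair of arrows $k\to d\to\ell$, where $d$ is the dissenter and $k\neq\ell$.

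\begin{claim}\label{cl.chain}
No extremal profile has a chain.
\end{claim}

\begin{proof}
Suppose that $k\to d\to\ell$ is a chain. As long as it is present, Claims~\ref{cl.dissent} and~\ref{cl.high} exclude all high gains. Settle with its two arrows protected. By Claim~\ref{cl.middle}, $k$ or $\ell$ has a middle gain.

If $\ell$ has one, let her try to raise $t_d$. Since $k\to d$, failure would entail a high gain. So she succeeds, and $d$ receives two arrows. This contradicts Claim~\ref{cl.dissent}.

If $k$ has one, let her try to raise $t_\ell$. Since $d\to\ell$, she succeeds for the same reason. She now ranks $t_\ell$ above $t_d$, and $t_d$ above both unclaimed objects. Settle with $k\to d$, $k\to\ell$ and $d\to\ell$ protected. By Claim~\ref{cl.middle}, $d$ has a middle gain, at a set that contains $t_d$, $t_\ell$ and $a$. Let her rank $a,t_\ell,t_d$ in the first three places. The new profile is extremal, and its unclaimed objects are $b$ and her former first choice $t_d$. Both $k$ and $d$ rank $t_\ell$ above $t_d$ and $t_d$ above $b$. So $\ell$ is now the dissenter and receives two arrows, again contradicting Claim~\ref{cl.dissent}.
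\end{proof}

We finish by constructing a chain.

\smallskip
Case (i): No solitary agent has a high gain at any extremal profile. Take an extremal profile with the largest possible number of arrows, and settle with all of them protected. Suppose that $i$ has a middle gain and that there is no arrow $i\to j$. Let $i$ try to raise $t_j$. Success would add an arrow. In case of failure, the third solitary agent acquires $t_j$ through a middle gain. She then has no arrow to $j$, and can add one by moving $t_j$ to second place. Both outcomes contradict maximality. So every solitary agent with a middle gain has arrows to both others. By Claim~\ref{cl.middle}, this applies to the dissenter and to one other solitary agent, which gives a chain.

\smallskip
Case (ii): Some solitary agent $j$ has a high gain at some extremal profile. The other two then disagree on the unclaimed objects. By reordering the objects outside her set, $j$ can have arrows to both of them. Name them $k$ and $\ell$ so that she ranks $t_k$ above $t_\ell$, and let her rank the unclaimed objects as $k$ does. Then $\ell$ is the dissenter. By Claim~\ref{cl.high}, neither $k$ nor $\ell$ has a high gain as long as both arrows are present.

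Settle with both arrows protected. By Claim~\ref{cl.middle}, $\ell$ has a middle gain. Let her try to raise $t_k$. If she succeeds, then $j\to\ell\to k$ is a chain.

If she fails, then $j$ acquires $t_k$. So $j$ gains at a set of claimed objects that contains $t_k$ but not $t_\ell$. Let $j$ move $t_\ell$ to the bottom of her ranking and rank the unclaimed objects as $\ell$ does. Now $k$ is the dissenter and $j\to k$. By Claims~\ref{cl.dissent} and~\ref{cl.high}, neither $k$ nor $\ell$ has a high gain as long as this is so. Settle with $j\to k$ protected. Agent $j$ still ranks $t_\ell$ below both unclaimed objects. By Claim~\ref{cl.middle}, $k$ has a middle gain. Let her try to raise $t_\ell$. Neither $\ell$ nor $j$ can acquire it, so she succeeds, and $j\to k\to\ell$ is a chain.

\smallskip
Both cases contradict Claim~\ref{cl.chain}. Hence there is no extremal profile, and so no improved profile. This proves Theorem~\ref{th.unit}.\qed

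\subsection{Proof of Theorem \ref{th.copies}}

The implication $(2)\implies(1)$ is trivial.

\smallskip
$(3)\implies(2)$: Let $Z=O\setminus\{x,y\}$. The objects in $Z$ have $q_Z=n-q_x-q_y\geq2$ copies in total. Set aside agents $1$ and $2$, and divide the others into groups $X$, $Y$ and $F$ of sizes $q_x$, $q_y$ and $q_Z-2$. Fix rankings for these agents such that all of them rank $Z$ on top and in the same order, those in $X$ prefer $x$ to $y$, and those in $Y$ prefer $y$ to $x$. Let $E$ be the set of profiles at which they have these rankings, $xP_1y$, and $yP_2x$.

Pick distinct agents $i,i'\in X$ and $j,j'\in Y$. If the members of $F$ choose first, they leave two copies of objects in $Z$. Call these objects $z$ and $z'$, with $z$ weakly better in the common order. Define four assignments by the following table. In each, the members of $F$ receive what they choose, the remaining members of $X$ receive $x$, and the remaining members of $Y$ receive $y$.
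\[
\begin{array}{c|cccccc}
 & i & i' & j & j' & 1 & 2\\ \hline
\mu  & x & x  & z & z' & y & y\\
\nu  & z & z' & y & y  & x & x\\
\mu' & z & x  & y & z' & x & y\\
\nu' & x & z' & z & y  & x & y
\end{array}
\]
At every profile in $E$, each of these assignments is the outcome of a priority order. Indeed, let $F$ choose first, then the recipients of $z$ and $z'$ in this order, then the rest of $X\cup Y$, and finally $1$ and $2$. So all four are efficient, and $\RP$ gives each of them probability at least $\varepsilon=1/n!$.

Define $f$ to equal $\RP$ outside $E$. At profiles in $E$, let $f$ lower the probabilities of $\mu$ and $\nu$ by $\varepsilon$ each, and raise those of $\mu'$ and $\nu'$ by $\varepsilon$ each. Then $f$ is ex post efficient. The table shows that every agent other than $1$ and $2$ receives the same lottery as under $\RP$ at every profile. At profiles in $E$, agent $1$ has probability $\varepsilon$ shifted from $y$ to $x$, and agent $2$ has probability $\varepsilon$ shifted from $x$ to $y$. Hence $f$ dominates $\RP$.

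Strategy-proofness needs checking only for $1$ and $2$. Given the others' reports, either agent $1$ never obtains her shift, or she obtains it exactly when she reports that she prefers $x$ to $y$. If she truly prefers $x$, the shift weakly raises the probability of each of her top sets. If she truly prefers $y$, it weakly lowers each of them. So truthful reporting is optimal both for the shift and for her lottery under $\RP$. The argument for $2$ is symmetric.

Finally, average $f$ over all renamings of the agents. The resulting rule is anonymous, strategy-proof and ex post efficient. It dominates $\RP$ because $\RP$ is anonymous.

\smallskip
$(1)\implies(3)$: If (3) fails, then either $O=\{x,y\}$, or $O=\{x,y,z\}$ with $q_z=1$. In both cases $n\leq q_x+q_y+1$. Suppose that a strategy-proof rule $f$ dominates $g=\RP$.

We first find an improved profile at which only $x$ and $y$ are acquired or released. This is immediate if there are two objects. By Lemma~\ref{lem.gains}(b), it is also immediate if $z$ is not acquired at any profile. Otherwise an agent who acquires $z$ can move it to the top, so there is an improved profile at which $z$ is somebody's first choice. Among such profiles, take one at which as many agents as possible rank $z$ last. Suppose that some agent releases $z$. Then $z$ is not her first choice, and by Lemma~\ref{lem.gains}(c) it is not her last. She can move it to the bottom, a contradiction. So $z$ is neither released nor acquired.

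At the profile just found, every gain acquires one of $x,y$ and releases the other. By Lemma~\ref{lem.gains}(b), gains of both kinds occur. An agent who acquires $x$ and releases $y$ prefers $x$ to $y$. She does not acquire $y$, as that gain would have to release $x$. By Lemma~\ref{lem.gains}(d), there is a priority order in which $x$ is exhausted at her turn while $y$ is available. The $q_x$ agents who took $x$ prefer it to $y$, so at least $q_x+1$ agents do. By symmetry, at least $q_y+1$ agents prefer $y$ to $x$. Hence $n\geq q_x+q_y+2$, a contradiction.\qed

\end{document}
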